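# The Sharp Sample Complexity of Learning Distributions of Bounded Entropy under $\ell_1$ Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Jiao and Weissman proved that the minimax $\ell_1$ risk of estimating a discrete distribution of entropy at most $H$ from $n$ samples is asymptotic to $H/\ln n$. We show that it equals
$$\frac{H}{\ln n+\frac34\ln\ln n+2.0528\ldots+o(1)},$$
and we extend this expansion to every growth rate of $H$. The result determines the sample complexity, which is exponential in the inverse accuracy, within a factor $1+o(1)$. An explicit estimator that does not know $H$ attains all three terms, while hard thresholding misses the second. We also express the minimax risk through a scalar Poisson problem, with error $O(n^{-1/6})$ uniformly in $H$. With the same error, the empirical distribution is minimax among estimators that output probability vectors.

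## I. Introduction and Main Results

We observe $n$ independent draws from an unknown distribution $P=(p_1,p_2,\ldots)$ on a countable alphabet. Let $X_i$ be the count of symbol $i$, and let $P_n=(X_i/n)_i$ be the empirical distribution (the MLE). The only assumption is a bound on the entropy $H(P)=\sum_i p_i\ln(1/p_i)$. The minimax risk is
$$R(n,H)=\inf_{\hat P}\ \sup_{P:H(P)\le H}\mathbb E_P\|\hat P-P\|_1 .$$
Write $R_{\rm prob}(n,H)$ for the same quantity when $\hat P$ must be a probability vector, and $R_{\rm MLE}(n,H)$ for the maximum risk of $P_n$. Our lower bounds use only finitely supported distributions, so all results also hold for a finite alphabet of unknown size.

Han, Jiao and Weissman [1] proved that, for fixed $H$,
$$R\sim \frac H{\ln n},\qquad R_{\rm prob}\sim R_{\rm MLE}\sim\frac{2H}{\ln n}.$$
At a logarithmic rate, the leading constant does not determine even the order of the number of samples needed. Taking $\eta=2$ and $c=1-2\ln\ln n/\ln n$ in the non-asymptotic bounds of [1, Theorem 4] gives
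$$\ln n-4\ln\ln n-O(1)\le \frac{H}{R(n,H)}\le \ln n+2\ln\ln n+O(1).$$
The resulting bounds on the sample size for risk $\rho$ differ by a factor of order $(H/\rho)^6$. To close this gap completely, one must find $H/R(n,H)$ up to an additive $o(1)$.

### A. Main results

For $t\in[0,1]$ put
$$h(t)=-(1-t)\ln(1-t),\qquad \chi(t)=h(t)/t.$$
With $\chi(0)=1$ and $\chi(1)=0$, the function $\chi$ is continuous and takes values in $[0,1]$. Let $\eta_n=\ln\ln n/\sqrt{\ln n}$.

#### 1) The minimax risk

Let $z=0.7388\ldots$ be the root of $e^{-z}=2z-1$, and set
$$u=\sqrt z,\qquad v=ue^{z}=1.799\ldots,\qquad \kappa=1+\tfrac12\ln\frac2v=1.0528\ldots$$
Let $L=L_n>1$ solve
$$L=\ln n+\tfrac34\ln L+\kappa .\tag{1}$$
For $0<\varepsilon<1$, let $K=\max\{3,\lceil\varepsilon^{-1/4}\rceil\}$ and define
$$f_\varepsilon(k)=\begin{cases}0,&k=0,\\ \frac{\varepsilon}{4}\ln(4v^2/\varepsilon),&k=1,\\ 2\sqrt\varepsilon/v,&2\le k<K,\\ k,&k\ge K.\end{cases}$$

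**Theorem 1.** *Fix $H_0>0$ and let $n\to\infty$.*

*(a) Uniformly for $H_0\le H\le L-\frac34$,*
$$R(n,H)=\frac{H}{L+\chi(H/L)+O(\eta_n)} .$$
*The same formula holds for the maximum risk of the estimator $\hat p_i=f_{1/L}(X_i)/n$, which does not depend on $H$.*

*(b) Uniformly for $H\ge L-\frac34$,*
$$R(n,H)=1-\frac{3}{4e}\left(ne^{\kappa-H}\right)^{4/3}\bigl(1+O(\eta_n)\bigr)+O(n^{-1/6}).$$

For fixed $H$, part (a) reads
$$R(n,H)=\frac{H}{\ln n+\frac34\ln\ln n+1+\kappa+O(\eta_n)} .$$
This is precise enough to invert.

**Corollary 1.** *Fix $H_0>0$ and $\rho_0<1$, and let $H\ge H_0$ and $0<\rho\le\rho_0$. As $H/\rho\to\infty$, the least $n$ with $R(n,H)\le\rho$ is*
$$(1+o(1))\;e^{-\kappa}\,(1-\rho)^{(1-\rho)/\rho}\left(\frac\rho H\right)^{3/4}e^{H/\rho}.$$

The corollary covers both fixed entropy with $\rho\to0$ and fixed accuracy with $H\to\infty$.

The estimator of [1] is a hard-thresholding rule. No choice of threshold recovers the $\ln\ln n$ term.

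**Proposition 1.** *If $0<H\le\ln n$ and $\tau\ge1$, the estimator $\hat p_i=(X_i/n)\mathbf 1(X_i>\tau)$ has maximum risk at least $H/(\ln n+1)-1/n$.*

#### 2) A formula with polynomially small error

Let $\mathcal F$ be the set of functions $f:\{0,1,\ldots\}\to[0,\infty)$ with $f(0)=0$. For $Y\sim\mathsf{Poi}(\lambda)$ and a finite measure $\mu$ on $(0,\infty)$, put
$$r_f(\lambda)=\frac{\mathbb E|f(Y)-\lambda|}{\lambda},\qquad B(\mu)=\inf_{f\in\mathcal F}\int r_f\,d\mu .$$
Let $\mathcal M_n$ be the set of finitely supported nonnegative measures on $(0,\sqrt n]$ with total mass $|\mu|\le1$. Define
$$E_n(\mu)=\int\ln\frac n\lambda\,d\mu(\lambda)+h(|\mu|),$$
$$V(n,H)=\sup\{B(\mu):\mu\in\mathcal M_n,\ E_n(\mu)\le H\}.$$
The measure $\mu$ describes how much probability is carried by symbols of size $\lambda/n$. One further symbol carries the rest.

**Theorem 2.** $\ \sup_{H>0}|R(n,H)-V(n,H)|=O(n^{-1/6})$.

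#### 3) Estimates in the simplex

Let
$$U(n,H)=\sup_{P:H(P)\le H}\sum_ip_i(1-p_i)^n$$
be the largest expected missing mass. Let $L'>1$ solve $L'=\ln n+\ln L'+1$.

**Theorem 3.** *Uniformly in $H>0$,*
$$2U(n,H)\le R_{\rm prob}(n,H)\le R_{\rm MLE}(n,H)\le 2U(n,H)+O(n^{-1/6}).$$
*For fixed $H_0>0$ and uniformly for $H_0\le H\le L'-1$, each of these quantities equals*
$$\frac{2H}{L'+\chi(H/L')+O(\eta_n)}.$$

For fixed $H$, the last expression is $2H/(\ln n+\ln\ln n+2+O(\eta_n))$.

### B. Discussion

#### 1) Distribution estimation under $\ell_1$ loss

The closest work is [1], and we know of no later sharpening of its bounds on $R(n,H)$. Kamath, Orlitsky, Pichapati and Suresh [2] obtained exact constants for a fixed alphabet. On countable alphabets, Berend and Kontorovich [3] and Cohen, Kontorovich and Wolfer [4] described the error of the MLE up to constant factors. Valiant and Valiant [5] compete with an oracle that knows $P$ up to relabeling. None of these papers evaluates the lower-order terms over entropy balls.

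#### 2) Missing mass

Berend, Kontorovich and Zagdanski [6] bounded $U(n,H)$ from both sides and described its maximizers. A connection between missing mass and total variation risk appears in [4]. We derive the expansion of $U$ that we need without claiming priority for it. The point of Theorem 3 is that $2U$ gives both risks with polynomially small error.

#### 3) Sparse mean estimation and origin of the methods

Reducing a high-dimensional minimax problem to a scalar Bayes problem is the method of Donoho and Johnstone [7]. Donoho and Jin [8] used it with a logarithmic moment constraint. Higher-order terms are also known to separate thresholding rules in the Gaussian model [9].

In our problem $h$ is concave, so the constraint $E_n(\mu)\le H$ need not define a convex set. We therefore estimate $|\mu|$ before applying the minimax theorem. The use of one heavy symbol and many randomly placed light ones comes from [1]. Poisson sampling from an approximately normalized vector follows [1] and [10].

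#### 4) The coefficient $3/4$

The prior in [1] gives all light symbols the same probability, so one sighting of a symbol reveals that probability. Our prior has three sizes, balanced so that a symbol seen once or twice remains hard to estimate. Half of the light mass lies at scale $1/(n\ln n)$ and half at scale $1/(n\sqrt{\ln n})$. The average of the exponents $1$ and $\frac12$ is $\frac34$.

The results are asymptotic, and $\eta_n$ decays slowly. We do not claim that the error terms are optimal.

Section II proves the theorems. Appendix A states the auxiliary lemmas, and Appendix B contains the remaining proofs.

## II. Proofs of Main Theorems

Throughout, $n$ is large and $\varepsilon$ is small. Constants depend at most on $H_0$, and they are absolute in statements that do not involve $H_0$. We write
$$\ell=\ln(1/\varepsilon),\qquad \eta=\ell\sqrt\varepsilon,\qquad\theta=n^{-1/6}.$$
Replacing an estimate by $0$ whenever its $\ell_1$ norm exceeds $2$ never increases the loss, and makes the loss at most $3$. We call this *truncation*.

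### A. Analysis of the MLE

We prove the upper bounds in Theorem 3. Given $P$ with $H(P)\le H$, put
$$\lambda_i=np_i,\quad J=\{i:1<\lambda_i\le\sqrt n\},\quad s=P(J),\quad y=\sum_{i\in J}p_i\lambda_i^{-1/2}\le s.$$
By Lemma 3(a),
$$\mathbb E\|P_n-P\|_1\le2\sum_{i:\lambda_i\le1}p_i(1-p_i)^n+y+n^{-1/4}.\tag{2}$$
If $s\le\theta$, this is at most $2U+O(\theta)$.

Otherwise, replace the symbols in $J$ by $\lfloor 9ny/4\rfloor$ symbols of probability $1/(3n)$ and one symbol with the remaining mass. That mass lies in $[s/4,s]$. The new symbols contribute entropy at most
$$\sum_{i\in J}p_i\Bigl[\tfrac34\lambda_i^{-1/2}\ln(3n)+\ln(4n^{1/6})\Bigr].$$
The bracket is at most $\frac{11}{12}\ln n+O(1)$ if $\lambda_i\le9$, and at most $\frac5{12}\ln n+O(1)$ if $\lambda_i>9$. In both cases it is at most $\ln(n/\lambda_i)$, so the entropy has not increased.

The new symbols contribute expected missing mass at least $\frac23(\frac{3y}4-\frac1{3n})\ge\frac y2-\frac1n$. Hence (2) is again at most $2U+O(\theta)$.

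To bound $U$, take $\varepsilon=1/L'$. On $(0,1]$, the function $e^{-\lambda}+\varepsilon\ln\lambda$ is largest where $\lambda e^{-\lambda}=\varepsilon$, that is, at $\lambda=\varepsilon+O(\varepsilon^2)$. Its value there is
$$1-\varepsilon(\ell+1)+O(\varepsilon^2)=\varepsilon\ln n+O(\varepsilon^2).$$
On $[1,\varepsilon^{-8}]$ it is at most $e^{-1}+8\varepsilon\ell$, which is smaller. Thus Lemma 6(a) applies with $\Lambda=L'$ and $w(\lambda)=e^{-\lambda}$. Since $(1-p)^n\le e^{-np}$, it gives
$$U(n,H)\le \frac{H}{L'+\chi(H/L')+O(\eta_n)}.$$

### B. Analysis of the Estimators in Theorems 1 and 2

#### 1) Upper bound in Theorem 1

**Lemma 1.** *For small $\varepsilon$, the function $r=r_{f_\varepsilon}$ satisfies:*

1. *$r(\lambda)\le1+C\varepsilon\ell$ for all $\lambda>0$;*
2. *$r(\lambda)\le\lambda^{-1/2}+K/\lambda$ for all $\lambda>0$;*
3. *$r(\lambda)+\varepsilon\ln\lambda\le1-\varepsilon(\frac34\ell+\kappa)+C\varepsilon\eta$ for $0<\lambda\le e^{1/(2\varepsilon)}$.*

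*Proof.* Claim 2 follows from $|f_\varepsilon(k)-k|\le K$ and $\mathbb E|Y-\lambda|\le\sqrt\lambda$.

Put $\alpha=\frac12\ln(2v)$, $b=2/v$, $a=f_\varepsilon(1)=\varepsilon(\ell/4+\alpha)$ and $\beta=b\sqrt\varepsilon$. Then
$$\alpha-1-\ln2=-\kappa=\ln v-1-\alpha.\tag{3}$$
Let $D(x,\lambda)=|x-\lambda|-\lambda=\max\{-x,x-2\lambda\}$, so that $r(\lambda)-1=\mathbb ED(f_\varepsilon(Y),\lambda)/\lambda$.

Set $k_*=\max\{K,3\lambda/2\}$. If $K\le k<k_*$, then $\lambda>2$ and $D(k,\lambda)\le-1\le D(\beta,\lambda)$. If $k\ge k_*$, then $D(k,\lambda)\le D(\beta,\lambda)+k$. Markov's inequality for $(3/2)^Y$, together with $\lambda\le2k_*/3$, gives
$$\frac{\mathbb E[Y\mathbf 1(Y\ge k_*)]}\lambda=\mathbb P(Y\ge k_*-1)\le(3/2)^{1-k_*}e^{\lambda/2}\le2e^{-K/14}\le\varepsilon^2 .$$
Therefore
$$r(\lambda)-1\le e^{-\lambda}D(a,\lambda)+\frac\lambda2c(\lambda)D(\beta,\lambda)+\varepsilon^2,\tag{4}$$
where $c(\lambda)=2\mathbb P(Y\ge2)/\lambda^2\in[e^{-\lambda},1]$. We have $D(x,\lambda)\le x$, and $D(\beta,\lambda)>0$ only if $\lambda<\beta/2$. So the right side of (4) is at most $a+\beta^2/4+\varepsilon^2$, which proves claim 1.

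For claim 3 we consider four ranges.

*Range $\lambda\le a$.* Here (4) gives $r(\lambda)-1\le a-2\lambda+a^2+a\beta/2+\varepsilon^2$. The function $\varepsilon\ln\lambda-2\lambda$ has maximum $-\varepsilon(\ell+1+\ln2)$, attained at $\lambda=\varepsilon/2$. The first identity in (3) gives the claim.

*Range $a<\lambda\le1$.* Write $\lambda=t\sqrt\varepsilon$. The first term in (4) is $-ae^{-\lambda}\le-a+\varepsilon\eta t$. Hence
$$r(\lambda)-1+\varepsilon\ln\lambda\le-\varepsilon\bigl(\tfrac34\ell+\alpha\bigr)+\varepsilon\Bigl[\eta t+\tfrac t2c(\lambda)D(b,t)+\ln t\Bigr]+\varepsilon^2 .$$
By (3), it suffices to bound the bracket by $\ln v-1+O(\eta)$. For $t\ge30$, the bracket is at most
$$\eta t-\frac{bt}{2e}+\ln t\le\ln t-\frac t6<-1.$$
For $t\le30$ we have $c(\lambda)=1-O(\sqrt\varepsilon)$, so the bracket equals
$$\max\Bigl\{\frac tv-t^2+\ln t,\ -\frac tv+\ln t\Bigr\}+O(\eta).$$
Both functions inside the maximum are concave. Since $u/v=e^{-z}=2z-1$, the first is stationary at $t=u$, with value $z-1+\ln u=\ln v-1$. The second is stationary at $t=v$, with the same value.

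*Range $1<\lambda\le4K$.* Here $\mathbb P(Y\ge2)\ge\frac14$, so (4) gives $r(\lambda)-1\le-\beta/(16K)+\varepsilon^2$. The negative term has order $\varepsilon^{3/4}$, while $\varepsilon\ln\lambda+\varepsilon(\frac34\ell+\kappa)=O(\varepsilon\ell)$.

*Range $4K<\lambda\le e^{1/(2\varepsilon)}$.* Claim 2 gives $r(\lambda)\le\frac13$, so $r(\lambda)+\varepsilon\ln\lambda\le\frac56$. ∎

The function $k\mapsto|f_\varepsilon(k)-\lambda|-|k-\lambda|$ takes values in $[-K,K]$. By Lemma 3(b) and (c), the estimator $\hat p_i=f_\varepsilon(X_i)/n$ therefore satisfies
$$\mathbb E\|\hat P-P\|_1\le\sum_{i:p_i>0}p_i\,r(np_i)+\frac{2K}n.\tag{5}$$

For part (a), take $\varepsilon=1/L$. By (1), claim 3 becomes $r(\lambda)\le\varepsilon(\ln(n/\lambda)+C\eta)$. Claim 2 gives $r(\lambda)\le2\varepsilon^4$ for $\lambda>\varepsilon^{-8}$. Together with claim 1, these are the hypotheses of Lemma 6(a) for $\Lambda=L$ and $w=r$. That lemma and (5) give the upper bound.

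For part (b), take $\varepsilon=e^{-1}(ne^{\kappa-H})^{4/3}$, so that
$$H=\ln n+\tfrac34\ell+\kappa-\tfrac34.\tag{6}$$
Then $\varepsilon\le1/L$ and $\eta=O(\eta_n)$. If $\varepsilon<1/n$, the zero estimator, whose risk is $1$, suffices. Otherwise $K\le2n^{1/4}$. Put
$$\varphi=1-\varepsilon\bigl(\ln n+\tfrac34\ell+\kappa\bigr).$$
Since $1/\varepsilon\ge L$ and $t-\frac34\ln t$ increases for $t\ge1$, we have $\varphi\ge0$. Use claim 3 when $np\le\sqrt n$ and claim 2 when $np>\sqrt n$. For every $p\in(0,1]$ this yields
$$r(np)\le\varphi+\varepsilon\ln(1/p)+C\varepsilon\eta+3n^{-1/4}.$$
By (5) and (6), the risk is at most $1-\frac34\varepsilon+O(\varepsilon\eta_n+n^{-1/4})$, as required.

#### 2) Upper bound in Theorem 2

Split the sample into blocks of sizes $m$, $m$ and $n_0=n-2m$, where $m=\lceil\theta n\rceil$. Let $I$ be the set of symbols seen at most $m/(2\sqrt n)$ times in the first block. Then $|I^c|\le2\sqrt n$. Let $d$ be the fraction of the second block that falls in $I$. Put $\tau=n^{-1/3}$ and $\omega=\tau\ln(1/\tau)$.

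By the Chernoff and Chebyshev inequalities, the event
$$\mathcal A=\{p_i\le n^{-1/2}\text{ for all }i\in I\}\cap\{|d-P(I)|<\tau\}$$
fails with probability at most $\sqrt n\,e^{-m/(8\sqrt n)}+1/(4m\tau^2)=O(\theta)$.

For each value of $d$, consider the convex set
$$\mathcal C_d=\Bigl\{\mu\in\mathcal M_n:\ \bigl||\mu|-d\bigr|<\tau,\ \int\ln\frac n\lambda\,d\mu+h(d)\le H+\omega+3\theta\Bigr\}.$$
By Lemma 4(a), its members satisfy $E_n(\mu)\le H+2\omega+3\theta\le H+\frac\theta3\ln n$. Lemma 7 then gives $B(\mu)\le V(n,H)+\theta$.

Clipping $f$ at $\sqrt n$ does not increase $r_f$ on $(0,\sqrt n]$. The clipped rules form a convex set that is compact in the product topology. On this set, $\int r_f\,d\mu$ is continuous and convex in $f$, and it is affine in $\mu$. By Lemma 5 there is $g_d\in\mathcal F$, bounded by $\sqrt n$, such that
$$\int r_{g_d}\,d\mu\le V(n,H)+\theta\qquad\text{for all }\mu\in\mathcal C_d.$$
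If $\mathcal C_d$ is empty, take $g_d=0$.

Let $X_i'$ be the counts in the third block. Estimate $p_i$ by $g_d(X_i')/n_0$ for $i\in I$ and by $X_i'/n_0$ otherwise, and then truncate.

Condition on the first two blocks and suppose that $\mathcal A$ holds. By Lemma 4,
$$\sum_{i\in I}p_i\ln\frac n{n_0p_i}\le H-h(P(I))+\ln\frac n{n_0}\le H-h(d)+\omega+3\theta.$$
Place mass $p_i$ at the point $n_0p_i$ for each $i\in I$ with $p_i>0$. Every sufficiently large finite partial sum of this measure lies in $\mathcal C_d$. By monotone convergence,
$$\sum_{i\in I:\,p_i>0}p_i\,r_{g_d}(n_0p_i)\le V(n,H)+\theta.$$

By Lemma 3(b), passing from Poisson to binomial counts adds at most $\sum_i\sqrt n\,p_i/n_0=O(n^{-1/2})$. The symbols outside $I$ contribute at most $\sqrt{|I^c|/n_0}=O(n^{-1/4})$. Off $\mathcal A$ the loss is at most $3$. Hence $R(n,H)\le V(n,H)+O(\theta)$.

### C. Proofs of the Lower Bounds

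#### 1) Lower bound in Theorem 2

The unit mass at $\lambda=1/n$ shows that $V(n,2\ln n)\ge e^{-1/n}$. Since $V\le1$ and $R$ is nondecreasing in $H$, it suffices to treat $H\le2\ln n$.

Let $\mu\in\mathcal M_n$ satisfy $E_n(\mu)\le H$. We show that $R(n,H)\ge B(\mu)-O(\theta)$. As $B(\mu)\le|\mu|$, we may assume $|\mu|>\theta$. Let $\mu'$ be the measure given by Lemma 7, with masses $w_j$ at points $\lambda_j$.

Put $m=(1+\theta)n$ and define a random vector $Q=(q_0,\ldots,q_M)$ as follows. Let $q_0=1-|\mu'|$. Let $q_1,\ldots,q_M$ be independent, each equal to $\lambda_j/m$ with probability $mw_j/(M\lambda_j)$ and to $0$ with the remaining probability. Choose $M$ so large that this remaining probability is at least $\frac12$. Given $Q$, observe independent counts $Y_i\sim\mathsf{Poi}(mq_i)$.

The pairs $(q_i,Y_i)$ are independent, so a Bayes rule estimates $q_i$ by a posterior median given $Y_i$. For $i\ge1$, zero is such a median when $Y_i=0$. The rule can thus be written as $f(Y_i)/m$ with $f\in\mathcal F$, and each of these $M$ coordinates has Bayes risk $B(\mu')/M$. Every estimator $\hat Q$, randomized or not, therefore satisfies
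$$\mathbb E\|\hat Q-Q\|_1\ge B(\mu')\ge B(\mu)-\theta.\tag{7}$$

Let $S=\sum_iq_i$ and $T=\sum_iq_i\ln(1/q_i)$. Then $\mathbb ES=1$ and
$$\mathbb ET=E_n(\mu')+|\mu'|\ln(1+\theta)\le H-\tfrac\theta3\ln n+\theta.$$
Since $\lambda_j/m\le n^{-1/2}$ and $x\ln^2x$ increases on $(0,e^{-2})$,
$$\operatorname{Var}S\le\sum_jw_j\frac{\lambda_j}m\le\theta^3,\qquad\operatorname{Var}T\le\sum_jw_j\frac{\lambda_j}m\ln^2\frac m{\lambda_j}\le\theta^3\ln^2n.$$
By Chebyshev's inequality, with probability $1-O(\theta)$ we have
$$|S-1|\le\theta/20\qquad\text{and}\qquad T\le H-\tfrac\theta4\ln n.$$
On this event $0\le T\le2\ln n$, and the distribution $P=Q/S$ satisfies
$$H(P)=\frac TS+\ln S\le T+\frac\theta5\ln n+\frac\theta{20}\le H.$$
On the same event, $N=\sum_iY_i$ is conditionally Poisson with mean at least $(1+\theta/2)n$. So $N<n$ has conditional probability $O(1/(n\theta^2))=O(\theta)$.

List the observed symbols in uniformly random order. Given $Q$ and $N$, they are independent draws from $P$. Apply any truncated estimator $\hat P$ to the first $n$ of them, and output $0$ if $N<n$. This defines an estimator $\hat Q$ with
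$$\mathbb E\|\hat Q-Q\|_1\le\sup_{H(P)\le H}\mathbb E_P\|\hat P-P\|_1+O(\theta)+\mathbb E|S-1|.$$
Since $\mathbb E|S-1|\le\theta^{3/2}$, comparison with (7) completes the proof of Theorem 2. ∎

#### 2) Lower bound in Theorem 1

Let $\mu_\varepsilon$ be the probability measure with atoms and masses
$$(\lambda_1,\lambda_2,\lambda_3)=\Bigl(\frac\varepsilon2,\ u\sqrt\varepsilon,\ v\sqrt\varepsilon\Bigr),\qquad(w_1,w_2,w_3)=\Bigl(\frac12,\ \frac1{4z},\ \frac12-\frac1{4z}\Bigr).$$
For small $\varepsilon$ we have $\lambda_1<\lambda_2<\lambda_3$. Since $u/v=2z-1$,
$$w_1=w_2+w_3,\qquad w_2\lambda_2=w_3\lambda_3.\tag{8}$$

**Lemma 2.** *For small $\varepsilon$,*
$$\int\ln\frac1\lambda\,d\mu_\varepsilon=\frac34\ell+\kappa-\frac34,\qquad B(\mu_\varepsilon)\ge1-\frac34\varepsilon-O(\varepsilon^{3/2}).$$

*Proof.* Since $\ln u=\ln v-z$, the integral equals $\frac34\ell+\frac12\ln(2/v)+w_2z$, which is the stated value.

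For $f\in\mathcal F$, we have $1-\int r_f\,d\mu_\varepsilon=\sum_{k\ge1}G_k$, where
$$G_k=\sum_{j=1}^3w_j\frac{e^{-\lambda_j}\lambda_j^{k-1}}{k!}\min\{f(k),\,2\lambda_j-f(k)\}.$$
Each minimum is at most either of its entries, and also at most $\lambda_j$. Using (8) and the order of the atoms,
$$G_1\le e^{-\lambda_1}\bigl[w_1(2\lambda_1-f(1))+(w_2+w_3)f(1)\bigr]\le\frac\varepsilon2,$$
$$G_2\le\frac{w_1\lambda_1^2}2+\frac{e^{-\lambda_2}}2\bigl[w_2\lambda_2(2\lambda_2-f(2))+w_3\lambda_3f(2)\bigr]\le\frac{\varepsilon^2}{16}+\frac\varepsilon4 .$$
Finally,
$$\sum_{k\ge3}G_k\le\sum_jw_j\,\mathbb P(\mathsf{Poi}(\lambda_j)\ge3)\le\frac{\lambda_3^3}6=O(\varepsilon^{3/2}).$$
Adding the three bounds proves the lemma. ∎

For part (a), take $\varepsilon=1/L$. By Lemma 2 and (1),
$$E_n(\delta\mu_\varepsilon)=\delta\bigl(L-\tfrac34\bigr)+h(\delta).$$
Choose $\delta$ as in Lemma 6(b), with $\Lambda=L$ and $\gamma=\frac34$. Theorem 2 gives
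$$R(n,H)\ge\delta\Bigl(1-\frac34\varepsilon-O(\varepsilon^{3/2})\Bigr)-O(\theta)=\frac H{L+\chi(H/L)+O(\eta_n)}.$$

For part (b), define $\varepsilon$ by (6). Then $E_n(\mu_\varepsilon)=H$, so
$$R(n,H)\ge1-\tfrac34\varepsilon-O(\varepsilon^{3/2})-O(\theta).$$
Since $\sqrt\varepsilon=O(\eta_n)$, Theorem 1 follows. ∎

#### 3) Lower bound in Theorem 3

We use the random placement idea of [1]. Let $P$ have $S<\infty$ atoms and entropy at most $H$. Relabel its atoms by a uniformly random injection into $\{1,\ldots,M\}$.

Condition on the sequence of atoms drawn and on their labels. The label of each unseen atom is uniform over at least $M-S$ values. A probability vector $\hat P$ therefore gives it expected mass at most $1/(M-S)$. Since $\|\hat P-P\|_1=2\sum_i(p_i-\hat p_i)_+$, the average risk is at least
$$2\sum_ip_i(1-p_i)^n-\frac{2S}{M-S}.$$
Let $M\to\infty$. Merging the tail of a distribution into one atom does not increase its entropy, so finitely supported distributions suffice in the definition of $U$. Hence $R_{\rm prob}\ge2U$.

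To bound $U$ from below, let $\varepsilon=1/L'$ and take $\delta$ from Lemma 6(b), with $\Lambda=L'$ and $\gamma=1$. Round $\delta$ down to a multiple $\delta'$ of $\varepsilon/n$. Consider the distribution with $n\delta'/\varepsilon$ atoms of size $\varepsilon/n$ and one atom of size $1-\delta'$.

Its entropy is $\delta'(L'-1)+h(\delta')$, which is at most $H$ because $\delta$ is the smallest root. Its expected missing mass is at least
$$\delta'(1-\varepsilon)\ge\delta(1-\varepsilon)-\frac1n=\frac H{L'+\chi(H/L')+O(\eta_n)}.$$
This completes the proof of Theorem 3. ∎

## Appendix A. Auxiliary Lemmas

The first three lemmas are standard.

**Lemma 3.** *Let $X\sim\mathsf B(n,p)$ and $Y\sim\mathsf{Poi}(np)$.*

*(a) (See [3].) $\mathbb E|X/n-p|\le\sqrt{p/n}$. If $p\le1/n$, then $\mathbb E|X/n-p|=2p(1-p)^n$.*

*(b) (Barbour and Hall [11].) $\sup_A|\mathbb P(X\in A)-\mathbb P(Y\in A)|\le p$.*

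*(c) $\mathbb E|X-np|\le\mathbb E|Y-np|$.*

**Lemma 4.** *(a) ([12, proof of Theorem 17.3.3].) If $s,t\in[0,1]$ and $|s-t|\le\tau\le1/e$, then $|h(s)-h(t)|\le\tau\ln(1/\tau)$.*

*(b) For every set $I$ of symbols, $\sum_{i\in I}p_i\ln(1/p_i)\le H(P)-h(P(I))$.*

**Lemma 5** (Fan [13]). *Let $\mathcal X$ be a nonempty compact convex subset of a Hausdorff topological vector space, and let $\mathcal Y$ be a nonempty convex set. If $F:\mathcal X\times\mathcal Y\to\mathbb R$ is continuous and convex in $x$ and concave in $y$, then $\min_x\sup_yF=\sup_y\min_xF$.*

The next lemma turns bounds for a single symbol into bounds over an entropy ball.

**Lemma 6.** *Let $|\Lambda-\ln n|\le2\ln\ln n$, $\varepsilon=1/\Lambda$ and $H_0\le H\le\Lambda$.*

*(a) Suppose that $w\ge0$ satisfies, for a fixed constant $C$,*
$$w(\lambda)\le\begin{cases}\min\{1+C\varepsilon\ell,\ \varepsilon(\ln(n/\lambda)+C\eta)\},&0<\lambda\le\varepsilon^{-8},\\ C\varepsilon^4,&\lambda>\varepsilon^{-8}.\end{cases}$$
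*Then every $P$ with $H(P)\le H$ satisfies*
$$\sum_{i:p_i>0}p_iw(np_i)\le\frac H{\Lambda+\chi(H/\Lambda)+O(\eta_n)}.$$

*(b) Let $\gamma\in[0,1]$ and $H\le\Lambda-\gamma$. The equation $\delta(\Lambda-\gamma)+h(\delta)=H$ has a smallest root $\delta\in(0,1]$, and*
$$\delta(1-\gamma\varepsilon)=\frac H{\Lambda+\chi(H/\Lambda)+O(\eta_n)}.$$

The last lemma creates slack in the entropy constraint.

**Lemma 7.** *Let $n$ be large. If $\mu\in\mathcal M_n$ and $|\mu|>\theta$, then $\mu'=(1-\theta/|\mu|)\mu$ satisfies*
$$B(\mu')\ge B(\mu)-\theta,\qquad E_n(\mu')\le E_n(\mu)-\tfrac\theta3\ln n.$$
*Consequently, $V(n,H+\frac\theta3\ln n)\le V(n,H)+\theta$ for all $H>0$.*

## Appendix B. Proofs of the Corollary, the Proposition and the Auxiliary Lemmas

### A. Proof of Corollary 1

Put $t=H/\rho$ and fix $s\ne0$. Choose $n$ such that $L_n=t-\chi(\rho)+s+o(1)$. By (1),
$$n=e^{L_n-\kappa}L_n^{-3/4}=(1+o(1))\,e^s\,e^{-\kappa-\chi(\rho)}\,t^{-3/4}e^t.$$
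For large $t$ we have $H\le\rho_0t\le L_n-\frac34$ and $H/L_n=\rho+o(1)$. Theorem 1(a) and the uniform continuity of $\chi$ give $R(n,H)=H/(t+s+o(1))$.

This is eventually below $\rho$ if $s>0$ and above $\rho$ if $s<0$. The risk is nonincreasing in $n$, and $|s|$ can be taken arbitrarily small. The corollary follows, because $e^{-\chi(\rho)}=(1-\rho)^{(1-\rho)/\rho}$. ∎

### B. Proof of Proposition 1

Let $\delta$ be the largest multiple of $1/n$ not exceeding $H/(\ln n+1)$. Take $n\delta$ atoms of size $1/n$ and one of size $1-\delta$. The entropy is $\delta\ln n+h(\delta)\le\delta(\ln n+1)\le H$.

Each atom of size $1/n$ is estimated either by $0$ or by at least $2/n$. The loss is therefore always at least $\delta$. ∎

### C. Proofs of Lemmas 3(c) and 4(b)

A convex function $g$ satisfies $g(k)\ge g(0)+k(g(1)-g(0))$ at every integer $k\ge0$. Its mean under $\mathsf{Poi}(p)$ is therefore at least its mean under $\mathsf B(1,p)$. Replacing the $n$ Bernoulli summands of $X$ by independent Poisson variables, one at a time, proves Lemma 3(c).

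For Lemma 4(b), every $i\notin I$ has $p_i\le1-P(I)$. These symbols thus contribute at least $h(P(I))$ to the entropy. ∎

### D. Proof of Lemma 6

Put $x=\varepsilon H\in[H_0\varepsilon,1]$, and note that $\eta\asymp\eta_n$. By Lemma 4(a), for $\delta\in[0,1]$,
$$|\delta-x|=O(x\varepsilon\ell)\quad\Longrightarrow\quad|h(\delta)-h(x)|=O(x\varepsilon\ell^2)=O(x\eta).\tag{9}$$
Also,
$$\varepsilon\bigl(H-h(x)+O(x\eta)\bigr)=x\bigl(1-\varepsilon\chi(x)+O(\varepsilon\eta)\bigr)=\frac H{\Lambda+\chi(x)+O(\eta)}.\tag{10}$$

(a) The symbols with $np_i>\varepsilon^{-8}$ contribute at most $C\varepsilon^4=O(\varepsilon x\eta)$. Let the other symbols have total probability $\delta$ and total contribution $A$. The entropy constraint gives
$$\delta\le\frac H{\ln n-8\ell}=x(1+O(\varepsilon\ell)).$$
If $A\le x(1-\varepsilon)$, the claim follows from (10), since $\chi\le1$.

Otherwise, the bound $A\le(1+C\varepsilon\ell)\delta$ forces $\delta\ge x(1-O(\varepsilon\ell))$, so (9) applies. By the hypothesis on $w$ and Lemma 4(b),
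$$A\le\varepsilon\bigl(H-h(\delta)+C\eta\delta\bigr)=\varepsilon\bigl(H-h(x)+O(x\eta)\bigr).$$
The claim again follows from (10).

(b) The left side of the equation is continuous, vanishes at $0$ and is at least $H$ at $1$. So a smallest root exists. Since $0\le h(\delta)\le\delta$, it satisfies $\delta=x(1+O(\varepsilon))$. Now apply (9) and (10) to the identity $\delta(1-\gamma\varepsilon)=\varepsilon(H-h(\delta))$. ∎

### E. Proof of Lemma 7

The functional $B$ is positively homogeneous, and $f=0$ shows that $B(\mu)\le|\mu|$. This gives the first inequality.

On $(0,\sqrt n]$ we have $\ln(n/\lambda)\ge\frac12\ln n$. Removing mass $\theta$ therefore lowers the integral in $E_n$ by at least $\frac\theta2\ln n$. By Lemma 4(a), it raises the term $h(|\mu|)$ by at most $\theta\ln(1/\theta)=\frac\theta6\ln n$. This gives the second inequality.

The bound on $V$ follows, since measures with $|\mu|\le\theta$ have $B(\mu)\le\theta$. ∎

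## References

[1] Y. Han, J. Jiao and T. Weissman, "Minimax estimation of discrete distributions under $\ell_1$ loss," *IEEE Trans. Inf. Theory*, vol. 61, 2015. arXiv:1411.1467.

[2] S. Kamath, A. Orlitsky, D. Pichapati and A. T. Suresh, "On learning distributions from their samples," *Proc. COLT*, 2015.

[3] D. Berend and A. Kontorovich, "A sharp estimate of the binomial mean absolute deviation with applications," *Statist. Probab. Lett.*, vol. 83, 2013.

[4] D. Cohen, A. Kontorovich and G. Wolfer, "Learning discrete distributions with infinite support," *Proc. NeurIPS*, 2020. arXiv:2004.12680.

[5] G. Valiant and P. Valiant, "Instance optimal learning of discrete distributions," *Proc. STOC*, 2016.

[6] D. Berend, A. Kontorovich and G. Zagdanski, "The expected missing mass under an entropy constraint," *Entropy*, vol. 19, no. 7, art. 315, 2017.

[7] D. L. Donoho and I. M. Johnstone, "Minimax risk over $\ell_p$-balls for $\ell_q$-error," *Probab. Theory Related Fields*, vol. 99, 1994.

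[8] D. Donoho and J. Jin, "Asymptotic minimaxity of false discovery rate thresholding for sparse exponential data," *Ann. Statist.*, vol. 34, 2006.

[9] Y. Guo, H. Weng and A. Maleki, "Signal-to-noise ratio aware minimaxity and higher-order asymptotics," arXiv:2211.05954.

[10] Y. Wu and P. Yang, "Minimax rates of entropy estimation on large alphabets via best polynomial approximation," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[11] A. D. Barbour and P. Hall, "On the rate of Poisson convergence," *Math. Proc. Cambridge Philos. Soc.*, vol. 95, 1984.

[12] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[13] K. Fan, "Minimax theorems," *Proc. Natl. Acad. Sci. USA*, vol. 39, 1953.
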